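\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dir}{\operatorname{dir}}

\title{Penrose and icosahedral tilings as stable ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Penrose tilings and icosahedral tilings remain exact ground states when the energy which counts the violations of their local rules is perturbed by any small isotropic interaction, of finite range or decaying fast enough.
In the plane, for every quadratic cut and project set with local rules, we give a necessary and sufficient condition on an arbitrary finite range perturbation to preserve the ground state.
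For Penrose tilings, it consists of three linear equations.
They hold for all pair interactions between vertices, but fail for the chemical potential of one oriented tile.
\end{abstract}

\section{Introduction}

Local rules turn a non-periodic tiling into the ground state of a finite range energy: it suffices to charge one unit for each forbidden pattern \cite{Rad85}.
This is the usual energetic explanation of quasicrystals, with Penrose tilings \cite{dB81} and icosahedral (Ammann--Kramer) tilings \cite{Kat88} as the standard models.
However, a real interaction does not give the same energy to all the allowed patterns.
One therefore needs the ground state to survive small perturbations, which can fail because a few defects may pay for a large number of favorable patterns.

This happens for Robinson tilings \cite{MR86,GQS21}.
Mi\k{e}kisz \cite{Mie97} showed that stability is equivalent to a {\em strict boundary condition}, which bounds the excess of a pattern by the number of defects.
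He also modified Robinson tilings to get a limit-periodic ground state which is stable under two-body perturbations invariant by rotations and reflections.
Chazottes, Gambaudo and Ugalde \cite[\S1.6]{CGU08} built a ground state with irrational frequencies from Penrose tilings, and asked under which perturbations such a ground state persists.
The closest results we know are bounds on pattern counts in tilings {\em without} defects \cite{ACG11}, and the theorem of Kalugin and Katz \cite{KK19} that suitable local rules bound the error on the {\em slope} by the density of defects.
Neither controls general patterns in the presence of defects.
Stability under all finite range perturbations is still listed as open in \cite{Mie26}.

We answer the question of \cite{CGU08} for planar cut and project sets over a real quadratic field, which include Penrose tilings and lattice versions of them, and we treat symmetric perturbations in any dimension.
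A {\em potential} $f$ of range $\rho$ gives each point of a configuration $Y$ an energy which depends on the pattern of radius $\rho$ around it.
Let $S_f(Y,Q)$ be the total energy of the points in a cube $Q$ of side $L\geq1$, let $N(Y,Q)$ be the number of defects in $Q$, and let $c_f$ be the energy per unit volume in the absence of defects.
The strict boundary condition takes the form
\begin{equation}\label{eq:main}
|S_f(Y,Q)-c_f\vol Q|\leq C\rho^d\,\|f\|_\infty\left(N(Y,Q)+L^{d-1}\right)\quad\textrm{for all $Y$ and $Q$}.
\end{equation}

\begin{theorem}\label{th:mirror}
Consider a quadratic cut and project set of $\R^d$ with local rules and a symmetry group $G$ which has enough mirrors.
Then \eqref{eq:main} holds, with the same constant $C$, for all the $G$-invariant potentials.
This applies to Penrose tilings and to icosahedral tilings.
\end{theorem}

These tilings thus remain ground states under small isotropic perturbations, with any number of bodies (Corollary~\ref{cor:ground}).
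In the plane, symmetry can be replaced by finitely many explicit linear conditions, and we call {\em balanced} the potentials which satisfy them (Definition~\ref{def:balanced}).

\begin{theorem}\label{th:plane}
Consider a quadratic cut and project set of $\R^2$ with local rules.
For a potential $f$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is balanced;
\item[(ii)] $f$ satisfies \eqref{eq:main} for some $C$;
\item[(iii)] the configurations without defects are ground states of $N+\varepsilon S_f$ for all small $\varepsilon$;
\item[(iv)] they are ground states of $N+\varepsilon S_f$ for some $\varepsilon\neq0$.
\end{enumerate}
The constant $C$ can be chosen independently of $f$, and unbalanced potentials always exist.
For Penrose tilings, the balanced potentials form a subspace of codimension $3$ which contains all the potentials invariant under the half-turn.
\end{theorem}

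Let us point out two limits.
First, Theorem~\ref{th:plane} shows that none of these planar sets is stable under {\em all} the perturbations: it excludes the natural candidates for Open Problem~1 of \cite{Mie26}, but does not decide that problem.
Second, everything here is at zero temperature (see \cite{MT26} for a four-dimensional model at positive temperature).

Section~\ref{sec:setting} gives the definitions.
Section~\ref{sec:rigid} shows that a configuration is correct on a ball whose radius is proportional to the distance to the defects.
Section~\ref{sec:weights} associates with a potential a class on which the inflation acts, and Section~\ref{sec:stab} proves \eqref{eq:main} when this action is contracting.
Contraction is derived from symmetry in Section~\ref{sec:mirror} and from balance in Section~\ref{sec:plane}.
The last three sections treat Penrose tilings, icosahedral tilings and a lattice gas.

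\section{Cut and project sets and defects}
\label{sec:setting}

We refer to \cite{BG13} for general background.
Let $d\geq2$, let $K$ be a real quadratic field with conjugation $\kappa\mapsto\kappa'$, and let $M\subset K^d$ be a free abelian group of rank $2d$.
The pairs $(m,m')$ form a lattice of $\R^d\times\R^d$ whose two projections are dense.
In particular, for any $\varepsilon>0$ there is $C$ such that
\begin{equation}\label{eq:dense}
\textrm{this lattice meets every product $B(u,C)\times B(y,\varepsilon)$.}
\end{equation}
Balls are open, for some fixed Euclidean norms.
Fix a real matrix $A$ and set $p(m)=m+Am'$ and $M_0=M\cap\ker p$.
We have $A=0$ for the usual tilings, while other choices give subsets of a lattice.

Consider finitely many {\em colors} $a$.
Each has a coset $M_a\subset K^d$ of $M$ and a {\em window} $W_a$, which is a finite union of $d$-simplices with vertices in $K^d$.
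Some windows, but not all, may be empty.
The {\em singular hyperplanes} are the $m'+E$, where $m\in M_a$ and $E$ is spanned by a facet of $W_a$.
A point is {\em generic} if it lies on none of them.

\begin{definition}
A {\em quadratic cut and project set} is the family of colored sets
$$
X(t,\theta)=\{(t+p(m),a)~|~m\in M_a,~\theta-m'\in W_a\},\qquad t\in\R^d,\quad\theta\textrm{ generic}.
$$
We require that $W_a\cap(W_a+n')=\emptyset$ for $n\in M_0\setminus\{0\}$, and that only the translations by $M_0'$ preserve all the sets $W_a+M_0'$.
\end{definition}

Both requirements are automatic if $M_0=0$.
For $n\in M$, the parameters $(t,\theta)$ and $(t+p(n),\theta-n')$ define the same set and are said to be {\em equivalent}.
The point of {\em index} $m$ is located at $m+(t+A\theta)+O(1)$.
We call $(t,\theta)$ {\em centered} if $|t+A\theta|\leq2$.
Any parameter is equivalent to one with $|t+A\theta|\leq1$.

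A colored set is {\em legal on} $U$ if it agrees on $U$ with some $X(t,\theta)$, and {\em legal} if it is legal on every ball.
We assume that there are {\em local rules}: for some $R_0$, which we take large, any set legal on all the balls of radius $R_0$ is legal.
By finite local complexity and compactness, for any $r$ there is then $r'$ such that legality on the balls of radius $R_0$ centered in $B(x,r')$ implies legality on $B(x,r)$.

A {\em configuration} is a colored set with at most $b$ points per unit ball, where $b$ is a fixed large constant.
Fix $R$ such that each ball of radius $R_0$ lies in some $B(z,R)$, $z\in\Z^d$.
A {\em defect} of $Y$ is a point $z\in\Z^d$ such that $Y$ is not legal on $B(z,R)$.
A {\em potential} of range $\rho\geq1$ is a bounded function $f$ of a point $(x,a)\in Y$ which depends only on $a$ and on the restriction of $Y-x$ to $B(0,\rho)$.
The {\em density} of an energy is its lower limit per unit volume on the cubes $[-n,n]^d$, and a {\em ground state} minimizes it.
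By uniform distribution, $S_f$ has the same density $c_f$ on all the legal configurations.

The singular hyperplanes form finitely many orbits under $M'$.
Those of a given direction have equations $\xi(\theta)=\kappa$, where $\xi$ is a linear form over $K$ and $\kappa$ ranges in a finitely generated subgroup of $K$.
The {\em conjugate} $\ell^*$ of such a hyperplane $\ell$ has equation $\xi'(u)=\kappa'$.
The pairs $(\kappa,\kappa')$ lie in a lattice, so that
\begin{equation}\label{eq:finite}
\textrm{given two balls, finitely many $\ell$ meet the first while $\ell^*$ meets the second.}
\end{equation}
The group $M_\ell=\{m\in M~|~m'\textrm{ is parallel to }\ell\}$ has rank $2d-2$.
It satisfies \eqref{eq:dense} in the product $\dir\ell^*\times\dir\ell$ of the two directions.

Choose an integer $q$ such that $M/q$ contains the cosets $M_a$ and the conjugates of the vertices of the windows.
The order $\{\kappa~|~\kappa M\subset M\}$ has a unit $\lambda>1$ with $\lambda'=1/\lambda$.
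Replacing it by a power, we assume that it acts trivially on $(M/q)/M$.
Multiplication by $\lambda$ then preserves each $M_a$ and each orbit of singular hyperplanes.

For generic points, write $\theta\sim_{u,r}\eta$ if no singular hyperplane whose conjugate meets $B(u,r)$ separates $\theta$ from $\eta$.
This equivalence relation is scale invariant:
\begin{equation}\label{eq:scale}
\theta\sim_{u,r}\eta\quad\Longleftrightarrow\quad\theta/\lambda\sim_{\lambda u,\lambda r}\eta/\lambda.
\end{equation}
The two following lemmas compare it with the equality of patterns.

\begin{lemma}\label{lem:cells}
There are $c_0,\varepsilon_0>0$ such that, for all $u$ and $r>0$:
\begin{enumerate}
\item[(a)] if $\theta\sim_{u,r}\eta$, then $|\theta-\eta|\leq c_0/r$;
\item[(b)] if $(t,\theta)$ is centered and $\theta\sim_{u,r+c_0}\eta$, then $X(t,\theta)$ and $X(t,\eta)$ agree on $B(u,r)$;
\item[(c)] if $(t,\theta)$ is centered, $|\theta-\eta|\leq\varepsilon_0$ and these sets agree on $B(u,r+c_0)$, then $\theta\sim_{u,r}\eta$.
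\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $d$ singular directions with independent forms $\xi$.
For each of them, the pairs $(\kappa,\kappa')$ contain a translated lattice, hence meet every square of some fixed size.
There is thus $c$ such that $\theta\sim_{u,c}\eta$ implies $|\theta-\eta|\leq c$.
Now apply \eqref{eq:scale}.

(b) By (a), we can assume $|\theta-\eta|\leq1$, so that positions and indices differ by $O(1)$ in both sets.
If exactly one of $\theta-m'$ and $\eta-m'$ is in $W_a$, then a hyperplane $m'+E$ separates $\theta$ from $\eta$.
Its conjugate passes within distance $O(1)$ of $m$.

(c) On each facet of each $W_a$, choose a point $w$ near which $W_a$ is a half-space.
Take $\varepsilon_0$ such that this holds on $B(w,3\varepsilon_0)$ and such that this ball avoids $W_a+n'$ for $n\in M_0\setminus\{0\}$.
Assume that $\ell=n'+E$ cuts the segment $[\theta,\eta]$ at $y$ and that $\ell^*$ contains $v\in B(u,r)$.
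By \eqref{eq:dense} for $M_\ell$, there is $m\in n+M_\ell$ with $|m-v|=O(1)$ and $|y-m'-w|<\varepsilon_0$.
The point $(t+p(m),a)$ then belongs to exactly one of the two sets.
\end{proof}

\begin{lemma}\label{lem:phase}
For $r$ large enough, if $(t,\theta)$ is centered and $X(t_1,\theta_1)$ agrees with $X(t,\theta)$ on $B(u,r)$, then $(t_1,\theta_1)$ is equivalent to some $(t,\eta)$ with $\theta\sim_{u,r-c_0}\eta$.
\end{lemma}

\begin{proof}
The two sets share a colored point, so $(t_1,\theta_1)$ is equivalent to some $(t,\eta)$ with $\eta-\theta$ bounded.
For $m\in M_a$, the set $X(t,\theta)$ contains $(t+p(m),a)$ if and only if $\theta-m'\in W_a+M_0'$.
By \eqref{eq:dense}, the points $\theta-m'$ tested in $B(u,r)$ become dense in any bounded set as $r\to\infty$, uniformly in the data.
Any limit of differences $\eta-\theta$ along a sequence $r\to\infty$ thus preserves all the $W_a+M_0'$, hence belongs to $M_0'$.
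For $r$ large we can therefore change $\eta$ by an element of $M_0'$ to get $|\theta-\eta|\leq\varepsilon_0$, and Lemma~\ref{lem:cells}(c) applies.
\end{proof}

\section{From local rules to large patterns}
\label{sec:rigid}

We use scale invariance to make local rules quantitative, in the spirit of the composition method \cite{Gah93}.
An {\em $s$-field} on a set $U$ is a map $\theta$ from $U$ to generic points such that $\theta(u)\sim_{u,2s}\theta(v)$ whenever $|u-v|\leq s$.

\begin{lemma}\label{lem:field}
For any $\gamma>0$ there is $\Gamma$ such that, for any $s>0$ and any $s$-field $\theta$ on $B(0,\Gamma s)$, some generic $\eta$ satisfies $\eta\sim_{u,s/5}\theta(u)$ for all $|u|\leq\gamma s$.
In particular, any $s$-field on $\R^d$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:scale} we can assume $s_0\leq s\leq\lambda s_0$, with $s_0$ a large constant.
Set $t=-A\theta(0)$ and $h(u)=u+t+A\theta(u)$.
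Lemma~\ref{lem:cells}(a), applied along a segment, gives
\begin{equation}\label{eq:coarse}
|A\theta(u)-A\theta(v)|\leq1+|u-v|/2.
\end{equation}
Consider the colored set
$$
Z=\{(t+p(m),a)~|~m\in M_a\cap B(0,\Gamma s),~\theta(m)-m'\in W_a\}.
$$
The point of index $m$ lies at $h(m)+O(1)$ in $Z$, and at $h(u)+m-u+O(1)$ in $X(t,\theta(u))$.
In both sets, the points in $B(h(u),s/3)$ thus have indices with $|m-u|\leq s$.
For these indices, $\theta(m)$ and $\theta(u)$ are on the same side of all the facets of $m'+W_a$.
Hence $Z$ agrees with $X(t,\theta(u))$ on $B(h(u),s/3)$ if $|u|<(\Gamma-1)s$.

Given $x$ with $|x|\leq\Gamma s/4$, set $u_0=0$ and $u_{k+1}=x-t-A\theta(u_k)$.
By \eqref{eq:coarse}, $|u_k|\leq2|x|+2$ and eventually $|x-h(u_k)|=|u_{k+1}-u_k|\leq3$.
Thus $Z$ is legal on $B(x,R_0)$.
For $\Gamma$ large, the local rules make $Z$ legal on $B(0,(\gamma+1)s)$.
By Lemma~\ref{lem:phase}, it agrees there with some $X(t,\eta)$ such that $\eta\sim_{0,s/5}\theta(0)$.

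Assume that $\eta\sim_{u,s/5}\theta(u)$ and take $v$ with $|u-v|\leq s$ and $|v|\leq\gamma s$.
The points $\theta(v)$, $\eta$ and $\theta(0)$ are within distance $O(1/s)$ of each other.
So $(t,\theta(v))$ is centered and $X(t,\theta(v))$ agrees with $X(t,\eta)$ on $B(v,s/4)$.
Lemma~\ref{lem:cells}(c) gives $\eta\sim_{v,s/5}\theta(v)$.
The first claim follows by induction along segments, and the second one by Lemma~\ref{lem:cells}(a).
\end{proof}

\begin{proposition}\label{prop:rigid}
There is $c_1$ such that, for $r\geq1$, a configuration without defect in $B(x,c_1r)$ is legal on $B(x,r)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be given by Lemma~\ref{lem:field} for $\gamma=8$.
We claim that, for $r$ large, a set $Y$ which is legal on $B(u,r)$ for all $u\in B(x,\Gamma r)$ is legal on $B(x,2r)$.

Translate $x$ to $0$ and choose parameters $(t,\theta(0))$ for $B(0,r)$ with $|t+A\theta(0)|\leq1$.
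Apply Lemma~\ref{lem:phase} along a segment, by steps of length at most $r/4$.
We get that $Y$ agrees on $B(u,r)$ with some $X(t,\theta(u))$, where $|\theta(u)-\theta(0)|=O(\Gamma/r)$.
By Lemma~\ref{lem:cells}(c), $\theta$ is an $(r/4)$-field.
Lemma~\ref{lem:field} provides $\eta$, and Lemma~\ref{lem:cells}(b) shows that $X(t,\eta)$ agrees with $Y$ near each point of $B(0,2r)$.
This proves the claim.

Let $g(r)$ be the distance to the defects which is needed to ensure legality on a ball of radius $r$.
It is finite, and $g(2r)\leq g(r)+\Gamma r$ for $r$ large.
Hence $g(r)=O(r)$.
\end{proof}

The above claim uses local rules only through Lemma~\ref{lem:field}, whose statement involves only $M$ and the singular hyperplanes.
Iterating the claim, we get:

\begin{corollary}\label{cor:same}
Any quadratic cut and project set with the same group $M$ and the same singular hyperplanes also has local rules.
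\end{corollary}

\section{Weights and their classes}
\label{sec:weights}

Let $\mathcal P$ be the space of real functions of a generic point which have bounded support and are constant on the cells cut out by finitely many singular hyperplanes.
Let $\mathcal C$ be its quotient by the span of the differences $\varphi-\varphi(\cdot+n')$, $n\in M$.
This is the space of coinvariants studied in \cite{FHK02}.
The integral is well defined on $\mathcal C$, and so is the dilation $\sigma\varphi=\varphi(\cdot/\lambda)$, which multiplies the integral by $\lambda^d$.

\begin{definition}
A {\em weight} is a family of functions $\Phi(m,\cdot)\in\mathcal P$, $m\in K^d$, which is zero outside finitely many cosets of $M$ and satisfies $\Phi(m+n,\theta+n')=\Phi(m,\theta)$ for $n\in M$.
Its {\em class} $[\Phi]\in\mathcal C$ is that of $\sum_{m\in K^d/M}\Phi(m,\cdot)$.
\end{definition}

A potential $f$ defines a weight $\Phi_f$, where $\Phi_f(m,\theta)$ is the total energy of the points of index $m$ in $X(t,\theta)$.
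We write $[f]=[\Phi_f]$.

\begin{lemma}\label{lem:zero}
A weight has class zero if and only if it is a finite sum of weights $\Psi(m,\theta)-\Psi(m-n,\theta)$, with $n\in K^d$.
\end{lemma}

\begin{proof}
These differences have class zero.
They allow us to move each coset onto $M$, which leaves a weight $\varphi(\theta-m')$, $m\in M$.
If its class is zero, then $\varphi$ is a sum of terms $\psi-\psi(\cdot+n')$, and we take $\Psi(m,\theta)=\psi(\theta-m')$ on $M$.
\end{proof}

The {\em inflation} of a weight is the weight $D\Phi(m,\theta)=\Phi(m/\lambda,\lambda\theta)$.
It satisfies $[D\Phi]=\sigma^{-1}[\Phi]$.
For $j\geq0$, consider the signed measure
$$
\mu_j^\Phi(t,\theta)=\sum_{m\in K^d}D^j\Phi(m,\theta)\,\delta_{t+p(m)},
$$
which is the same for equivalent parameters.

\begin{lemma}\label{lem:local}
There is $C_\Phi$, independent of $j$, such that $\mu_j^\Phi(t,\theta)$ has total variation at most $C_\Phi$ on each ball of radius $\lambda^j$, and its mass at $x$ depends only on the restriction of $X(t,\theta)$ to $B(x,C_\Phi\lambda^j)$.
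\end{lemma}

\begin{proof}
Take $(t,\theta)$ centered.
If $D^j\Phi(m,\theta)\neq0$, then $|\theta-m'|=O(\lambda^{-j})$, and the mass is located at $m+O(1)$.
In a ball of radius $\lambda^j$, the point $n=m/\lambda^j$ ranges in finitely many cosets of $M$, with $(n,n')$ in a set of bounded diameter.
This gives the first claim.
For some $C$, each $\Phi(m,\cdot)$ is constant on the classes of $\sim_{m,C}$.
By \eqref{eq:scale}, $D^j\Phi(m,\cdot)$ is constant on those of $\sim_{m,C\lambda^j}$.
Lemma~\ref{lem:phase} gives the second claim.
\end{proof}

Last, volume itself is given by a potential.
Fix $\rho_0\geq1$ such that each ball of radius $\rho_0$ meets each legal configuration, and give a point $x$ of $Y$ the energy
$$
\omega=\int_{B(x,\rho_0)}\frac{dz}{\#(Y\cap B(z,\rho_0))}.
$$
The class $[\omega]$ has positive integral.
Exchanging sum and integral shows that
\begin{equation}\label{eq:vol}
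S_\omega(Y,Q)=\vol Q+O\left(N(Y,Q)+L^{d-1}\right).
\end{equation}

\section{From contraction to stability}
\label{sec:stab}

Each inflation of a weight costs a bounded error per defect.
If the class decreases geometrically, then these errors are summable.
A geometric series over the levels of a hierarchy plays the same role in \cite{Mie97}.

\begin{proposition}\label{prop:stab}
Let $\mathcal V\subset\mathcal C$ be a finite-dimensional $\sigma$-invariant subspace which contains $[\omega]$.
Assume that at most one eigenvalue of $\sigma$ on $\mathcal V$, counted with multiplicity, has modulus at least $1$.
Then \eqref{eq:main} holds, with the same constant, for all the potentials whose class is in $\mathcal V$.
\end{proposition}

\begin{proof}
Let $\mathcal V_0\subset\mathcal V$ be the kernel of the integral.
Since $\sigma$ acts by $\lambda^d$ on the line $\mathcal V/\mathcal V_0$, its spectral radius on $\mathcal V_0$ is less than $1$.

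Fix $Y$ and $Q$ and set $N=N(Y,Q)+L^{d-1}$.
Let $r(x)$ be the distance from $x$ to the union of the defects and of the complement of $Q$.
For any fixed $c$ and all $j\geq0$,
\begin{equation}\label{eq:cover}
\{x\in Q~|~r(x)\leq c\lambda^j\}\textrm{ is covered by $O(N)$ balls of radius $\lambda^j$.}
\end{equation}
The weights to which we apply $\mu_j$ below span a finite-dimensional space, independent of $j$, $f$, $Y$ and $Q$.
Let $k$ be a large constant which depends on this space.
If $r(x)>k\lambda^j/2$, then $Y$ agrees on $B(x,r(x)/c_1)$ with some $X(t,\theta)$, by Proposition~\ref{prop:rigid}.
We give $x$ the mass that it has for $\mu_j^\Phi(t,\theta)$.
By Lemma~\ref{lem:local}, this does not depend on any choice and defines a measure with total variation $O(1)$ on each ball of radius $\lambda^j$.
Let $T_j(\Phi)$ be the measure of $\{r>k\lambda^j\}$.
It is linear in $\Phi$ and is zero for $j$ large.

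\medskip\noindent{\em Step 1: one level.}
We have, uniformly in $j$,
\begin{equation}\label{eq:level}
T_j(\Phi)=O(N)\quad\textrm{if }[\Phi]=0,\qquad\textrm{and}\qquad T_j(D\Phi)=T_{j+1}(\Phi)+O(N)\quad\textrm{for any }\Phi.
\end{equation}
Indeed, the measure of a difference as in Lemma~\ref{lem:zero} is $\mu_j^\Psi$ minus its translate by $p(\lambda^jn)=O(\lambda^j)$.
All the masses thus cancel, except for some in $\{k\lambda^j/2<r<2k\lambda^j\}$, and \eqref{eq:cover} applies.
In the second formula, the same measure is evaluated on $\{r>k\lambda^j\}$ and on $\{r>k\lambda^{j+1}\}$, and \eqref{eq:cover} applies again.

\medskip\noindent{\em Step 2: all the levels.}
Choose weights $\Phi_i$ whose classes form a basis of $\mathcal V_0$, and write $\sigma[\Phi_i]=\sum_lP_{il}[\Phi_l]$.
The weight $\Phi_i-\sum_lP_{il}D\Phi_l$ has class zero.
By \eqref{eq:level}, the vectors $\vec{s}_j=(T_j(\Phi_i))_i$ satisfy
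$$
\vec{s}_j=P\vec{s}_{j+1}+O(N).
$$
Since $\vec{s}_j=0$ for $j$ large and $\sum_n\|P^n\|<\infty$, we get $\vec{s}_j=O(N)$ for all $j$.
With \eqref{eq:level}, this gives, on any fixed finite-dimensional space of weights with classes in $\mathcal V_0$,
\begin{equation}\label{eq:all}
T_j(\Psi)=O(\|\Psi\|_\infty N),\quad\textrm{uniformly in $j$}.
\end{equation}

\medskip\noindent{\em Step 3: arbitrary range.}
Let $[f]\in\mathcal V$.
There is $c=O(\|f\|_\infty)$ such that $[f-c\omega]\in\mathcal V_0$.
In view of \eqref{eq:vol}, it suffices to prove that $S_f(Y,Q)=O(\rho^d\|f\|_\infty N)$ when $[f]\in\mathcal V_0$ (applied to a legal $Y$, this also shows that $c=c_f$).

Take $j$ with $\rho\leq\lambda^j<\lambda\rho$.
Given $\theta$, call {\em site} any $m\in M_a$ with $\theta-m'\in\lambda^{-j}W_a$, for some $a$.
By \eqref{eq:dense} and scaling, each point is within distance $O(\lambda^j)$ of a site.
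Move each mass $\Phi_f(n,\theta)$ to the site closest to $n$, breaking ties lexicographically.
This is a finite sum of moves as in Lemma~\ref{lem:zero}, so it yields a weight of class $[f]$, which we write $D^j\Psi$.
Thus $[\Psi]=\sigma^j[f]\in\mathcal V_0$.

A site $m$ receives $O(\lambda^{jd})$ masses, and what it receives depends only on the class of $\theta$ for $\sim_{m,C\lambda^j}$, where $C$ is a constant.
Hence $\|\Psi\|_\infty=O(\rho^d\|f\|_\infty)$.
Moreover, $\Psi(m,\cdot)$ is zero unless $m\in\bigcup_aM_a$, is supported within a bounded distance of $m'$, and is constant on the classes of $\sim_{m,C}$.
By \eqref{eq:finite}, such weights form a fixed finite-dimensional space, so that \eqref{eq:all} applies.

In $Y$, a point which is at distance $O(\lambda^j)$ of $\{r>k\lambda^j\}$ lies in a legal ball large enough to determine both its energy and its move.
The difference between $S_f(Y,Q)$ and $T_j(\Psi)$ therefore comes only from points with $r\leq2k\lambda^j$.
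There are $O(\rho^dN)$ of them by \eqref{eq:cover}.
The result follows.
\end{proof}

The uniformity in $\rho$ allows interactions of infinite range.

\begin{corollary}\label{cor:ground}
Let $f=\sum_kf_k$, where $f_k$ has range $\rho_k$ and satisfies \eqref{eq:main} with constant $C$.
If $\sum_k\rho_k^d\|f_k\|_\infty\leq1/(2C)$, then the legal configurations are ground states of $N+S_f$, and they carry every translation invariant probability measure of minimal mean energy.
\end{corollary}

\begin{proof}
Summing \eqref{eq:main}, the energy in $Q$ is at least $c_f\vol Q+N(Y,Q)/2-L^{d-1}/2$, while it is at most $c_f\vol Q+L^{d-1}/2$ if $Y$ is legal.
A minimizing invariant measure thus gives probability zero to a defect at any given place.
\end{proof}

Cutting a bounded pair interaction into dyadic shells shows that this series converges as soon as the interaction decays like $|x|^{-\alpha}$ with $\alpha>2d$.

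\section{From mirrors to contraction}
\label{sec:mirror}

Assume here that $A=0$.
A {\em symmetry group} is a finite group $G\subset GL_d(K)$ which preserves $M$ and acts on the colors, with $g'W_a=W_{ga}$ and, for non-empty windows, $gM_a=M_{ga}$.
We use a $G$-invariant norm.
Let $V$ and $V'$ denote $\R^d$ with the actions of $g$ and $g'$, so that $M\otimes\R=V\oplus V'$.
The group $\widetilde G$ of the maps $\theta\mapsto g'\theta+m'$ permutes the singular hyperplanes.

\begin{definition}
The group $G$ has {\em enough mirrors} if each singular hyperplane is fixed pointwise by a reflection in $\widetilde G$ and if, for $0<i<d$, the representations $\Lambda^iV$ and $\Lambda^iV'$ have no common irreducible component.
\end{definition}

We use the resolution of Forrest, Hunton and Kellendonk \cite{FHK02}.
A locally finite family of singular hyperplanes with bounded cells makes $\R^d$ a contractible cell complex.
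Take its finite real chains and pass to the direct limit over these families.
This yields an exact sequence
\begin{equation}\label{eq:res}
0\to C_d\to\cdots\to C_0\to\R\to0,\qquad C_i=\bigoplus_\Pi C(\Pi).
\end{equation}
Here $\Pi$ ranges over the $i$-dimensional intersections of singular hyperplanes and $C(\Pi)$ is spanned by the oriented $i$-cells in $\Pi$.
An orientation of $\R^d$ identifies $C_d$ with $\mathcal P$, so that $\mathcal C=H_0(M;C_d)$.
The dilation $\sigma$ acts on \eqref{eq:res}.
It conjugates the translation by $m'$ to the translation by $\lambda m'$, hence acts on $M\otimes\R$ by $\lambda^{-1}$ on $V$ and by $\lambda$ on $V'$.

\begin{proposition}\label{prop:mirror}
If $G$ has enough mirrors, then the space $\mathcal C^G$ of invariant classes has dimension $2$, and $\sigma$ has eigenvalues $\lambda^d$ and $\lambda^{-d}$ on it.
\end{proposition}

\begin{proof}
Tensor \eqref{eq:res} with the character $\det$ of $\widetilde G$.
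Then $C_d\otimes\det$ is $\mathcal P$ with its natural action.
Let $\Pi$ have dimension $i<d$.
Its pointwise stabilizer $F$ is a finite normal subgroup of its stabilizer.
It contains a reflection, which acts by $-1$ on $C(\Pi)\otimes\det$.
All the homology of $F$ with these coefficients thus vanishes, including in degree zero.
The same holds for the stabilizer by the Hochschild--Serre spectral sequence.
Shapiro's lemma then gives $H_*(\widetilde G;C_i\otimes\det)=0$ for $i<d$.
By dimension shifting,
$$
\mathcal C^G\simeq H_0(\widetilde G;\mathcal P)\simeq H_d(\widetilde G;\det)\simeq\left(\Lambda^d(V\oplus V')\otimes\det\right)^G\simeq\bigoplus_{i=0}^d\operatorname{Hom}_G(\Lambda^iV',\Lambda^iV).
$$
The first three isomorphisms commute with $\sigma$.
Only the terms $i=0$ and $i=d$ are non-zero, and they correspond to the lines $\Lambda^dV'$ and $\Lambda^dV$.
\end{proof}

An invariant potential satisfies $\Phi_f(gm,g'\theta)=\Phi_f(m,\theta)$, so its class is in $\mathcal C^G$.
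This is the case of $\omega$.
Proposition~\ref{prop:stab} with $\mathcal V=\mathcal C^G$ proves the general part of Theorem~\ref{th:mirror}.

\section{Balanced potentials}
\label{sec:plane}

Assume now that $d=2$, with $A$ arbitrary.
Let $\ell$ be an oriented singular line and $\varphi\in\mathcal P$.
Denote by $J\varphi(y)$ the jump of $\varphi$ at $y$, from right to left, across the parallel to $\ell$ through $y$.
Choose representatives of $M/M_\ell$ and set
$$
j_\ell(y)=\sum_{n\in M/M_\ell}J\varphi(y-n'),\qquad y\in\ell.
$$
This is a step function on $\ell$ with bounded support.

\begin{definition}\label{def:balanced}
The {\em tension} of $\varphi$ along $\ell$ is $\int_\ell j_\ell$.
Its {\em charge} at $z\in\ell$ is the sum of the jumps of $j_\ell$ at the points of $z+M_\ell'$.
A class, or a potential with this class, is {\em balanced} if all its tensions and charges are zero.
\end{definition}

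These numbers depend only on the class of $\varphi$.
They give finitely many conditions, because singular lines and their crossings form finitely many orbits.
They are Hadwiger invariants, as used for bounded remainder sets in \cite{GL15}.

\subsection*{From stability to balance}

The group $M_\ell$ lies in the line $\dir\ell^*$.
For a bounded interval $I$ of this line and a point $y\in\ell$ which is on no other singular line, set
$$
\Sigma(y,I)=\sum_{m\in M_\ell\cap I}j_\ell(y-m').
$$
The following is a form of a theorem of Oren \cite{Ore82}.

\begin{lemma}\label{lem:oren}
If these sums are bounded, then the tension and the charges on $\ell$ are zero.
\end{lemma}

\begin{proof}
A non-zero tension would make them grow linearly, by uniform distribution.
Let $B=\sup|\Sigma|$ and $\varepsilon>0$.
Up to changing the sign of $j_\ell$, there are $I$ and an open interval $U\subset\ell$ such that $\Sigma(y,I)>B-\varepsilon$ for $y\in U$.
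Given $z\in\ell$, choose $n_1,n_2\in M_\ell$, far away in opposite directions, with $z-n_i'\in U$.
For $y$ near $z$, we have $\Sigma(y,I+n_i)>B-\varepsilon$.
The interval $I_0$ between $I+n_1$ and $I+n_2$ thus satisfies
$$
-B\leq\Sigma(y,I_0)\leq B-2(B-\varepsilon)=-B+2\varepsilon.
$$
For $I_0$ large, the jump of $\Sigma(\cdot,I_0)$ at $z$ is the charge at $z$.
This charge thus has modulus at most $2\varepsilon$.
\end{proof}

We now modify a configuration along a segment, as done in \cite{MR86} for Robinson tilings.

\begin{proposition}\label{prop:unstable}
If $f$ is not balanced and $\varepsilon\neq0$, then the legal configurations are not ground states of $N+\varepsilon S_f$.
\end{proposition}

\begin{proof}
Take $\ell$ on which the sums $\Sigma(y,I)$ of $[f]$ are unbounded.
Let $X^+$ and $X^-$ be the limits of $X(-Ay,\theta)$ as $\theta$ tends to $y$ from the left and from the right of $\ell$.
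By \eqref{eq:finite} and Lemma~\ref{lem:cells}(b), they exist, are legal, and agree outside a strip of bounded width around $\ell^*$.
Replace $X^-$ by $X^+$ in the part of this strip which lies over $I$.
This creates $O(1)$ defects, near the two ends, and changes the total value of $f$ by $\Sigma(y,I)+O(1)$.
Exchanging $X^+$ and $X^-$ gives the opposite sign.
A suitable choice of $y$, $I$ and the sign thus lowers $\varepsilon S_f$ by more than the cost of the defects.

The modified pattern, together with a large neighborhood, occurs in any $X(t,\theta)$ on a relatively dense set, by \eqref{eq:dense}.
Modifying well separated occurrences lowers the energy density.
\end{proof}

In Theorem~\ref{th:plane}, this proves (iv)$\Rightarrow$(i), while (ii)$\Rightarrow$(iii) is Corollary~\ref{cor:ground} and (iii)$\Rightarrow$(iv) is trivial.
In particular, $\omega$ is balanced, by \eqref{eq:vol}.

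\subsection*{From balance to contraction}

We still write $M\otimes\R=V\oplus V'$.
The next lemma shows that local rules force a homological condition similar to that of \cite{KK19}.
Its proof adapts an argument of Bédaride and Fernique \cite{BF18}: a change of slope which keeps concurrent lines concurrent is not detected by patterns.

\begin{lemma}\label{lem:span}
The lines $\dir\ell^*\otimes\dir\ell$, with $\ell$ singular, span $V\otimes V'$.
\end{lemma}

\begin{proof}
Otherwise, a non-zero bilinear form $(u,y)\mapsto\det(Bu,y)$ vanishes on them, that is, $B$ maps each $\dir\ell^*$ into $\dir\ell$.
Set $\eta(u)=\eta_0+\varepsilon Bu$.
For each $\varepsilon$ and almost all $\eta_0$, this map sends each $\ell^*$ into one of the two open half-planes bounded by $\ell$.
Call it $\ell^+$.

Fix $u$ and consider the lines $\ell$ which meet $B(\eta(u),\delta)$ while $\ell^*$ meets $B(u,3)$.
For a small enough constant $\delta$, they have distinct directions and are concurrent.
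Indeed, the equality of two parallel ones, or the concurrency of three non-parallel ones, amounts to the vanishing of a fixed $K$-linear combination $\Delta$ of their constants $\kappa$.
This number lies in a fixed finitely generated subgroup of $K$, with $\Delta=O(\delta)$ and $\Delta'=O(1)$, so it is zero.

The conjugates of these lines thus have a common point $v$, which can be taken with $|u-v|=O(1)$, and $\eta(v)\in\ell^+$ for each of them.
If $\varepsilon$ is small compared with $\delta$, then $\eta(v)\in\ell^+$ also holds for the other lines such that $\ell^*$ meets $B(u,3)$, since they stay at distance at least $\delta$ from $\eta(u)$.
Choose a generic $\theta(u)$ near $\eta(v)$ in all these half-planes.
This defines a $1$-field on $\R^2$ which is unbounded, in contradiction with Lemma~\ref{lem:field}.
\end{proof}

\begin{proposition}\label{prop:balanced}
The balanced classes form a finite-dimensional $\sigma$-invariant space.
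The eigenvalues of $\sigma$ on it are among $\lambda^2$, $\lambda^{-1}$ and $\lambda^{-2}$, and $\lambda^2$ has multiplicity at most one.
\end{proposition}

\begin{proof}
Let $Z_0$ be the kernel of $C_0\to\R$ in \eqref{eq:res}.
Since $M$ acts freely on points, $H_1(M;Z_0)=H_2(M;\R)=\Lambda^2(V\oplus V')$.
On each singular line we have the exact sequence $0\to C(\ell)\to C_0(\ell)\to\R\to0$, where $C_0(\ell)$ is spanned by the crossings on $\ell$.
It gives in the same way $H_1(M_\ell;C(\ell))=\Lambda^2(M_\ell\otimes\R)=\dir\ell^*\otimes\dir\ell$.
It also gives the exact sequence
\begin{equation}\label{eq:line}
0\to M_\ell\otimes\R\to H_0(M_\ell;C(\ell))\to H_0(M_\ell;C_0(\ell)),
\end{equation}
where $n\in M_\ell$ is sent to an oriented segment $[z,z+n']$.
The homology sequence of $0\to C_2\to C_1\to Z_0\to0$ now reads
$$
\bigoplus_\ell\dir\ell^*\otimes\dir\ell\to\Lambda^2(V\oplus V')\to\mathcal C\stackrel{\partial}{\to}\bigoplus_\ell H_0(M_\ell;C(\ell)),
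$$
with one line $\ell$ per orbit.
All these maps commute with $\sigma$.
The first one is induced by the inclusions, and $\partial$ sends $\varphi$ to the classes of the $j_\ell$.

By Lemma~\ref{lem:span}, $\ker\partial$ is isomorphic to $\Lambda^2V\oplus\Lambda^2V'$, with eigenvalues $\lambda^{-2}$ and $\lambda^2$.
The last map in \eqref{eq:line} computes the charges.
They are thus zero if and only if the class of $j_\ell$ lies in $M_\ell\otimes\R=\dir\ell^*\oplus\dir\ell$, and the tension is then its component on $\dir\ell$.
The balanced classes therefore form the preimage under $\partial$ of $\bigoplus_\ell\dir\ell^*$, on which $\sigma$ acts by $\lambda^{-1}$.
\end{proof}

Proposition~\ref{prop:stab} now gives (i)$\Rightarrow$(ii), with a uniform constant.

By Lemma~\ref{lem:span}, there are at least four singular directions.
Take three of them, a non-empty window $W_a$ and $m\in M_a$.
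By density, $m'+W_a$ contains a triangle bounded by singular lines with these directions.
By Lemma~\ref{lem:phase}, its indicator function is $\Phi_f(m,\cdot)$ for a potential $f$ carried by the points of color $a$.
Its tensions are the signed lengths of its sides, so $f$ is not balanced.
This proves the general part of Theorem~\ref{th:plane}.

\section{Penrose tilings}

Let $\zeta=e^{2i\pi/5}$ and $K=\mathbb{Q}(\sqrt5)$.
With the bases $(1,\zeta)$ of $V$ and $(1,\zeta^2)$ of $V'$, the space $K^2$ becomes $\mathbb{Q}(\zeta)$ and conjugation becomes $\zeta\mapsto\zeta^2$.
Let $M=(1-\zeta)\Z[\zeta]$ and $A=0$.
For $1\leq k\leq4$, let $P_k$ be the pentagon which is the convex hull of the sums of $k$ distinct fifth roots of unity.
De Bruijn \cite{dB81} proved that the tilings by arrowed rhombi with matching arrows are those with vertex sets
$$
\bigcup_{k=1}^4\{t+m~|~m\in k+M,~m'-\theta\in P_k\},\qquad\theta\textrm{ generic},
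$$
together with their limits.
The arrows and the numbers $k$ locally determine each other.

We encode any edge-to-edge tiling by arrowed rhombi, matching or not, by coloring each vertex with the set of tiles around it.
Penrose tilings then form a quadratic cut and project set with local rules.
The number of defects is comparable to the number of mismatched edges, up to a boundary term, so either can serve as the energy $N$.

The singular lines pass through the points of $M'$ and are parallel to the vectors $\zeta^j-\zeta^k$.
They form five orbits.
The dihedral group of order $20$ is a symmetry group, and it contains a reflection in each of these directions.
The representations $V$ and $V'$ are irreducible and have different characters.
There are thus enough mirrors, and Theorem~\ref{th:mirror} applies.

After division of $M$ by $1-\zeta$, the singular lines become the $\Z[\zeta]+\R\zeta^j$.
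Any two distinct fifth roots of unity form a basis of $\Z[\zeta]$ over the integers of $K$.
Hence all the crossings lie in $M'$, and those on a line $\ell$ form a single orbit of $M_\ell'$.
The jumps of $j_\ell$ have sum zero, so the charges always vanish.
The five tensions $\tau_j$ satisfy $\sum_j\tau_j\vec{n}_j=0$, with $\vec{n}_j$ the unit normals, because the gradient of $\varphi$ has integral zero.
Triangles span the three-dimensional space of solutions.
Balance is thus a condition of codimension $3$.
Finally, the half-turn preserves each orbit of lines and exchanges their sides, so it changes the signs of the tensions.
Invariant potentials are therefore balanced, which ends the proof of Theorem~\ref{th:plane}.

A pair interaction between uncolored vertices is an even function of their difference, hence invariant under the half-turn.
Corollary~\ref{cor:ground} gives:

\begin{corollary}
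Penrose tilings remain ground states when a small enough multiple of any bounded pair interaction between vertices, isotropic or not, is added to the number of mismatches, provided that it decays like $|x|^{-\alpha}$ with $\alpha>4$.
\end{corollary}

This includes the Lennard-Jones interaction, since the distances between vertices are bounded below.

On the other hand, consider one of the twenty oriented arrowed rhombi, say with edges $\zeta^j$ and $\zeta^k$ and with a vertex $m\in1+M$.
It occurs when $m'-\theta$ lies in the triangle spanned by the three roots $\zeta^{2l}$, $l\neq j,k$.
Counting this tile is thus an unbalanced potential, and any non-zero chemical potential for it destroys the ground state.
This already holds among rhombus tilings, since the modification in Proposition~\ref{prop:unstable} amounts to flipping consecutive hexagons of a Conway worm.

\section{Icosahedral tilings}

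Let again $K=\mathbb{Q}(\sqrt5)$ and $A=0$.
Let $\pm e_1,\ldots,\pm e_6\in K^3$ be the vertices of a regular icosahedron, $M$ the group that they generate and $G$ the full icosahedral group.
The vertices of the Ammann--Kramer tilings are given by the window $\sum_i[-\frac12,\frac12]e_i'$, and we color them with the tiles around them.
The singular planes are parallel to two of the $e_i'$ and pass through the points of $\frac12\sum_ie_i'+M'$.
The group $\widetilde G$ preserves this coset, and two five-fold axes span a mirror of the icosahedron.
Each singular plane is thus fixed by a reflection of $\widetilde G$.
For $i=1,2$, the representations $\Lambda^iV$ and $\Lambda^iV'$ are irreducible, and a rotation of order $5$ has different traces on them.
So $G$ has enough mirrors.

Matching rules for these tilings are due to Katz \cite{Kat88}.
Since he uses decorated tiles, we derive the form that we need from the Penrose case.
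This ends the proof of Theorem~\ref{th:mirror}.

\begin{proposition}
Icosahedral tilings have local rules.
\end{proposition}

\begin{proof}
Let $Y$ be legal on all the balls of radius $4s$, with $s$ large.
Up to a translation, $Y$ agrees on each $B(u,4s)$ with some $X(0,\theta(u))$, and $\theta$ is an $s$-field by Lemma~\ref{lem:phase}.
For each singular plane $\ell$, the points $\theta(u)$, $u\in\ell^*$, thus lie in the same open half-space $\ell^+$.

Project along $e_i$ and $e_i'$.
The group $M$ becomes $\Z[\zeta]$ and, up to a translation, the singular planes parallel to $e_i'$ become the lines $\Z[\zeta]+\R\zeta^j$ of the previous section.
Apply Lemma~\ref{lem:field} for Penrose tilings to the projection of the restriction of $\theta$ to $e_i^\perp$, and let $\gamma\to\infty$.
We get a line $\Lambda_i$, directed by $e_i'$, which lies in the closure of $\ell^+$ for all these planes.
The singular planes parallel to $e_i'$ and $e_j'$ are dense and none strictly separates $\Lambda_i$ from $\Lambda_j$, so these lines meet.
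Any three of the $e_i'$ being independent, the six lines have a common point $\eta_0$.
It lies in the closure of every $\ell^+$.

The singular planes through $\eta_0$ are defined over $K$, so they share a point of $K^3$ and their conjugates share a point $v$.
The point $\theta(v)$ lies in $\ell^+$ for all of them.
Moving slightly from $\eta_0$ towards $\theta(v)$, we find generic points $\eta$ arbitrarily near $\eta_0$ in any finite number of half-spaces $\ell^+$.
By \eqref{eq:finite} and Lemma~\ref{lem:cells}(b), $Y$ agrees on any given ball with such an $X(0,\eta)$.
\end{proof}

\section{A lattice gas}

Let us finally give an example in the lattice setting of \cite{Mie97,CGU08}.
Take the group $M$ of Penrose tilings, with a basis whose first two vectors have conjugates independent over $\R$.
Let $p:M\to\Z^2$ give the last two coordinates.
The pairs $(p(m),m')$ form a lattice, so that $p(m)=B(m+Am')$ with $B$ invertible.
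Up to the change of coordinates $B$, this is the setting of Section~\ref{sec:setting}.

Take a single color, whose window is a small regular decagon centered at $0$ and bounded by singular lines of Penrose tilings.
This defines a quadratic cut and project set made, for $t\in\Z^2$, of non-periodic subsets of $\Z^2$.
It has local rules by Corollary~\ref{cor:same}, so counting forbidden patterns is a finite range energy on $\{0,1\}^{\Z^2}$.
The half-turn preserves this family, and the computation of tensions and charges is that of Penrose tilings.
The ground state of this lattice gas thus survives a small multiple of a finite range perturbation if and only if three linear equations hold, and they hold for the chemical potential and for every pair interaction.

\end{document}
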